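\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the existence of weak solutions to the periodic derivative nonlinear Schr\"odinger equation below $H^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Takaoka's theorem on weak solutions to the gauged derivative nonlinear Schr\"odinger equation on the torus below $H^{1/2}$. A trilinear estimate at fixed time shows that the $L^\infty_TH^s$ norm of a solution controls its Bourgain norm of any order $a<3s-1$. That norm in turn controls the growth of every quadratic energy with an even Lipschitz weight. We use no normal form, short-time function space or integrability. The argument covers $4/9<s<1/2$ and does not need the $L^2$ norm to be small.
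\end{abstract}

\noindent
{\it $2020$ Mathematics Subject Classification{\rm :}} Primary 35Q55; Secondary 42B37.

\noindent
{\it Key words and phrases{\rm :}} derivative nonlinear Schr\"odinger equation; a priori estimate; weak solution.

\section{Introduction}

The subject of this paper is the initial value problem
\begin{gather}
i\partial_tu+\partial_x^2u=\cN[u]:=-iu^2\partial_x\overline u-\frac12|u|^4u+\mu[u]|u|^2u-\psi[u]u,\label{dnls}\\
u(0)=u_0\in H^s(\T),\label{data}
\end{gather}
on $\T=\R/2\pi\Z$, with the real coefficients
$$
\mu[u]=\frac1{2\pi}\int_0^{2\pi}|u|^2\,dx,\qquad
\psi[u]=\frac1{2\pi}\int_0^{2\pi}\Big(2\im(u\partial_x\overline u)-\frac12|u|^4\Big)dx.
$$
Equation \eqref{dnls} comes from the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{ungauged}
i\partial_tq+\partial_x^2q=i\partial_x(|q|^2q)
\end{equation}
through the gauge transformation of Herr \cite{herr}, who established local well-posedness for $s\ge1/2$. Below this index the flow is not uniformly continuous on bounded sets (see \cite{GH}), so a contraction argument is unavailable. Takaoka \cite[Theorem 1.1]{ta} nevertheless constructed weak solutions of \eqref{dnls}--\eqref{data} in $C([-T,T];H^s)\cap Y^a_T$, together with a bound on their high frequencies. Here $Y^a_T$ is the Bourgain space recalled in Section \ref{sec:not}. His hypotheses are that $\|u_0\|_{L^2}$ is small and
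\begin{equation}\label{range}
4/9+a/9<s<\min\{1/2,3a/2\},\qquad a>8/25.
\end{equation}

Lower regularities have since been reached for \eqref{ungauged}. Schippa \cite{sch} obtained a priori estimates and existence for $s>1/4$ and large data, using short-time $U^2$ and $V^2$ spaces, corrected energies and rescaling. By complete integrability, Klaus and Schippa \cite{KS} proved a priori estimates for $0<s<1/2$ and small mass, and Killip, Ntekoume and Vi\c{s}an \cite{KNV} proved global well-posedness for $1/6\le s<1/2$ and mass below $4\pi$. In $H^1(\T)$ the mass restriction was recently removed by Bahouri and Perelman \cite{BP}. The main theorems of these papers do not assert that the solution of \eqref{dnls} lies in $Y^a_T$.

Our purpose is to prove all of Takaoka's theorem by a short and elementary argument. By a \emph{weak solution} we mean a function $u\in C([-T,T];H^s)$ with $u(0)=u_0$ such that $\cN[P_{\le n}u]\to i\partial_tu+\partial_x^2u$ in $\mathcal D'((-T,T)\times\T)$ as $n\to\infty$. Here $P_{\le n}$ and $P_{\ge n}$ are the projections onto the frequencies $|\xi|\le n$ and $|\xi|\ge n$. Corollary \ref{cor:ext} shows that, in the class below, the choice of regularization does not matter.

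\begin{theorem}[existence and continuity of solutions]\label{main}
Let $4/9<s<1/2$ and $R\ge1$. There are $T,C>0$, depending only on $s$ and $R$, with the following property. If $\|u_0\|_{H^s}\le R$, then \eqref{dnls}--\eqref{data} has a weak solution $u$ such that
$$
u\in C([-T,T];H^s)\cap Y^a_T\quad\text{for every }a<3s-1,
$$
$\sup_{|t|\le T}\|u(t)\|_{H^s}\le2R$, and
\begin{equation}\label{tail}
\sup_{|t|\le T}\|P_{\ge N}u(t)\|_{H^s}\le\|P_{\ge N/2}u_0\|_{H^s}+\frac{C}{N^{1/2-s}}\quad\text{for every }N>0.
\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{range} implies $s>12/25>4/9$ and $a<9s-4<3s-1$. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{ta}, where the constants and the decay rate in \eqref{tail} are left unspecified. Local existence for \eqref{ungauged} with $s>4/9$ was announced in the lecture summary \cite{ta2}. We do not discuss the separate approximation lemma \cite[Theorem 1.2]{ta}.
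\end{remark}

As in \cite{ta}, we combine an estimate in $Y_T^a$ with an estimate in $L^\infty_TH^s$ and conclude by compactness. Both estimates are obtained differently.
\begin{itemize}
\item[(i)] The trilinear estimate of \cite{ta} is proved in nine regions, and then again for the second half of the $Y^a$ norm. We replace it by the single pointwise inequality \eqref{kernel}. It leads to a bound that is linear in the Bourgain norm, so that this norm is controlled by the $L^\infty_TH^s$ norm alone.
\item[(ii)] The energy estimates of \cite{ta,sch} add a correction term and substitute the equation a second time. We estimate the time derivative of the energy directly. The required multiplier bounds use only that the weight is even and Lipschitz. Thus one estimate gives both the $H^s$ bound and \eqref{tail}.
\end{itemize}
We work with the finite dimensional approximation of \cite{nors}, so no well-posedness theory is needed. The only outside tools are textbook facts, chiefly Sobolev's inequality and the divisor bound.

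Several ideas are borrowed. The cancellation of resonances in Section \ref{sec:res} is that of \cite{GH,ta}. The symmetrized multiplier $M$ in Section \ref{sec:II} is that of \cite{ckstt,ta}. Molinet and Vento \cite{MV} developed, for strongly nonresonant equations, the method of deriving Bourgain regularity from an $L^\infty_TH^s$ bound and inserting it in the energy identity; our use of modulation cutoffs follows theirs. Fixed-time estimates involving a power of the resonance function are familiar from the normal form method \cite{GKO}. The closest to Lemma \ref{lem:fixed} is condition (A1) of Kishimoto \cite{ki}, which he applies to unconditional uniqueness for \eqref{ungauged}. Finally, the splitting in the proof of Theorem \ref{thm:Y} is a Fourier-side analogue of frequency dependent time localization \cite{KT,IKT}.

Section \ref{sec:not} contains the notation and two linear estimates, and Section \ref{sec:res} rewrites the nonlinearity. The multilinear estimates behind (i) and (ii) are proved in Sections \ref{sec:I} and \ref{sec:II}. They give the a priori estimates of Section \ref{sec:apriori}, from which Theorem \ref{main} is deduced in Section \ref{sec:proof}.

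\section{Notation and preliminary results}\label{sec:not}

\subsection{Notation}

We give $\T$ the measure $dx/2\pi$ and write $u=\sum_{\xi\in\Z}\widehat u(\xi)e^{i\xi x}$. The space-time Fourier transform is $\F u(\tau,\xi)$. Put $\jb{x}=(1+x^2)^{1/2}$, $\sigma=\tau+\xi^2$ and $\sigma_l=\tau_l+\xi_l^2$. The operator $i\partial_t+\partial_x^2$ has symbol $-\sigma$. Define
$$
\|u\|_{X^{a,b}}=\|\jb\xi^a\jb\sigma^b\F u\|_{\ell^2_\xi L^2_\tau},\qquad
\|u\|_{Y^a}=\|u\|_{X^{a,1/2}}+\|\jb\xi^a\F u\|_{\ell^2_\xi L^1_\tau}.
$$
The space $Y^a_T$ consists of the restrictions to $[-T,T]$ of elements of $Y^a$, with the quotient norm. By the Cauchy--Schwarz inequality, $X^{a,b}\hookrightarrow Y^a$ for $b>1/2$.

The indicator function of a time interval $I$ is $\chi_I$. We fix an even function $\phi\in C_0^\infty(\R)$ with $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A function \emph{has finitely many modes} if $u=P_{\le n}u$ for some $n$. Constants implied by $\lesssim$ and $\sim$ depend only on the exponents involved.

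We shall use the classical product estimate, on $\R$ and on $\T$,
\begin{equation}\label{product}
\|fg\|_{H^{r_1+r_2-1/2}}\lesssim\|f\|_{H^{r_1}}\|g\|_{H^{r_2}},\qquad r_1,r_2<1/2<r_1+r_2.
\end{equation}
It follows from $\jb{\xi+\eta}^r\lesssim\jb\xi^r+\jb\eta^r$ for $r\ge0$ and the inequalities of H\"older and Sobolev. Sobolev's inequality in $t$, applied to $e^{-it\partial_x^2}u$, gives
\begin{equation}\label{sobolev}
\|u\|_{L^p_tL^2_x}\lesssim\|u\|_{X^{0,1/2-1/p}},\qquad 2\le p<\infty.
\end{equation}

\subsection{Dispersive estimates}

Both lemmas below are known. The second is Bourgain's $L^6$ estimate \cite{bo} with a modulation exponent below $1/2$; compare \cite[Lemma 5.1]{GH}. We include the proofs.

\begin{lemma}\label{lem:cut}
Let $a\in\R$, $0<\beta<1/2$ and $\theta=(1/2-\beta)/2$. For every interval $I$ with $|I|\le2$,
$$
\|\chi_Iu\|_{X^{a,\beta}}\lesssim|I|^\theta\|u\|_{X^{a,1/2}}.
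$$
\end{lemma}

\begin{proof}
By scaling, $\|\chi_I\|_{H^{1/2-\theta}(\R)}\lesssim|I|^\theta$. For each $\xi$, apply \eqref{product} with $r_1=r_2=1/2-\theta$ to $\chi_I(t)$ and $e^{it\xi^2}\widehat u(t,\xi)$.
\end{proof}

\begin{lemma}\label{lem:L6}
Let $0<\varepsilon<1$ and $\beta=1/2-\varepsilon/12$. Then $\|f\|_{L^6(\R\times\T)}\lesssim\|f\|_{X^{\varepsilon,\beta}}$.
\end{lemma}

\begin{proof}
We estimate $f\overline ff$ in $L^2_{t,x}$. Its Fourier coefficient at $\xi$ is a sum over $\xi_1-\xi_2+\xi_3=\xi$, which we parametrize by $j=\xi_1-\xi_2$ and $k=\xi_3-\xi_2$. The terms with $jk=0$ add up to $(2\|f\|_{L^2_x}^2-|\widehat f(\xi)|^2)\widehat f(\xi)$. They are controlled by \eqref{sobolev} with $p=6$.

For the other terms, note that $\sigma_1-\sigma_2+\sigma_3=\sigma-2jk$ and $|jk|\lesssim\prod_{l=1}^3\jb{\xi_l}^2$. The threefold convolution of $\jb\cdot^{-2\beta}$ is $O(\jb\cdot^{2-6\beta})$. By the Cauchy--Schwarz inequality it therefore suffices to bound, uniformly in $\sigma$,
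$$
\sum_{jk\ne0}|jk|^{-\varepsilon}\jb{\sigma-2jk}^{-1+\varepsilon/2}
\lesssim\sum_{m\ne0}|m|^{-3\varepsilon/4}\jb{\sigma-2m}^{-1+\varepsilon/2}.
$$
Here we used that $m$ has $O(|m|^{\varepsilon/4})$ divisors. The last sum is $O(1)$ by H\"older's inequality, since its two exponents add up to less than $-1$.
\end{proof}

\section{A resonant decomposition}\label{sec:res}

For $d=4,6$ let
$$
\Gamma_d=\Big\{(\xi_1,\dots,\xi_d)\in\Z^d:\sum_{l=1}^d(-1)^l\xi_l=0\Big\},\qquad
\Phi=\sum_{l=1}^d(-1)^l\xi_l^2.
$$
Then
\begin{equation}\label{id}
\sum_{l=1}^d(-1)^l\sigma_l=\Phi\quad\text{whenever}\quad\sum_{l=1}^d(-1)^l\tau_l=0.
\end{equation}
On $\Gamma_4$ we always write
\begin{equation}\label{jk}
j=\xi_1-\xi_2=\xi_4-\xi_3,\qquad k=\xi_3-\xi_2=\xi_4-\xi_1,\qquad\text{so that }\Phi=2jk.
\end{equation}

Since the mean of $\im(u\partial_x\overline u)$ is $-\sum_\eta\eta|\widehat u(\eta)|^2$, we have $\cN=\cN_1+\cN_2$ with
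\begin{align*}
\cN_1[u]&=-iu^2\partial_x\overline u+2\Big(\sum_\eta\eta|\widehat u(\eta)|^2\Big)u,\\
\cN_2[u]&=-\tfrac12|u|^4u+\|u\|_{L^2}^2|u|^2u+\tfrac12\|u\|_{L^4}^4u.
\end{align*}
Thus $\cN_1[u]=\cN_1(u,u,u)$, where
\begin{equation}\label{N1}
\cN_1(f_1,f_2,f_3)=\sum_{\Gamma_4}\kappa\,\xi_2\,\widehat{f_1}(\xi_1)\overline{\widehat{f_2}(\xi_2)}\widehat{f_3}(\xi_3)e^{i\xi_4x},
\qquad\kappa=1_{j=0}+1_{k=0}-1.
\end{equation}
We have $|\kappa|\le1$, and $\kappa=0$ if exactly one of $j,k$ vanishes. Hence
\begin{equation}\label{supp}
\jb\Phi\sim\jb j\jb k\quad\text{wherever }\kappa\ne0.
\end{equation}
For $L=1,2,4,\dots$ let $\cN_{1,L}$ be the part of \eqref{N1} with $L\le\jb\Phi<2L$.

The term $\cN_2$ is easy to bound. For $2/5<s<1/2$, repeated use of \eqref{product} and the embedding $H^s\hookrightarrow L^4$ show that it is given by a bounded real quintilinear map from $H^s$ to $H^{5s-2}$. In particular,
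\begin{equation}\label{N2}
\|\cN_2[u]\|_{H^{5s-2}}\lesssim\|u\|_{H^s}^5.
\end{equation}

\section{Multilinear estimates I}\label{sec:I}

\subsection{A trilinear estimate at fixed time}

\begin{lemma}\label{lem:fixed}
Let $s_0\ge0$ and $s_1,s_2,s_3,\gamma\le1/2$, and suppose that
$$
\delta:=s_1+s_2+s_3+2\gamma-2-s_0>0.
$$
Then, for functions with finitely many modes,
$$
\|\cN_{1,L}(f_1,f_2,f_3)\|_{H^{s_0}}\lesssim L^\gamma\prod_{l=1}^3\|f_l\|_{H^{s_l}}.
$$
\end{lemma}

\begin{proof}
By duality and \eqref{supp}, it is enough to show, for nonnegative sequences $c_l$, that
\begin{equation}\label{form}
\sum_{\Gamma_4}K\prod_{l=1}^4c_l(\xi_l)\lesssim\prod_{l=1}^4\|c_l\|_{\ell^2},\qquad
K=\frac{\jb{\xi_4}^{s_0}\jb{\xi_2}^{1-s_2}}{\jb{\xi_1}^{s_1}\jb{\xi_3}^{s_3}\jb j^\gamma\jb k^\gamma}.
\end{equation}
Let $m_1\ge m_2\ge m_3\ge m_4$ be the numbers $\jb{\xi_1},\jb{\xi_3},\jb j,\jb k$ in decreasing order. By \eqref{jk} we have $\jb{\xi_2},\jb{\xi_4}\lesssim m_1$, and the relation $\xi_1-j=\xi_3-k$ gives $m_1\sim m_2$. Therefore
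\begin{equation}\label{kernel}
\begin{split}
K&=\frac{\jb{\xi_4}^{s_0}\jb{\xi_2}^{1-s_2}\jb{\xi_1}^{\frac12-s_1}\jb{\xi_3}^{\frac12-s_3}\jb j^{\frac12-\gamma}\jb k^{\frac12-\gamma}}{(m_1m_2m_3m_4)^{1/2}}\\
&\lesssim\frac{m_1^{1-\delta}}{m_1(m_3m_4)^{1/2}}\le(m_3m_4)^{-\frac{1+\delta}2},
\end{split}
\end{equation}
because the six exponents in the numerator are nonnegative and add up to $1-\delta$.

It remains to prove \eqref{form} with $K$ replaced by $(\jb y\jb z)^{-(1+\delta)/2}$, where $y,z$ are any two of the four variables $\xi_1,\xi_3,j,k$. Take $l'=4$ for the pairs $\{\xi_1,j\}$ and $\{\xi_3,k\}$, and $l'=2$ for the other four pairs. By \eqref{jk}, a point of $\Gamma_4$ is determined by $(\xi_{l'},y,z)$. It is also determined by $(\xi_l)_{l\ne l'}$. The Cauchy--Schwarz inequality thus bounds the sum by
$$
\Big(\sum_{\xi_{l'},y,z}\frac{c_{l'}(\xi_{l'})^2}{\jb y^{1+\delta}\jb z^{1+\delta}}\Big)^{1/2}\prod_{l\ne l'}\|c_l\|_{\ell^2}\lesssim\prod_{l=1}^4\|c_l\|_{\ell^2}.
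$$
This proves the lemma.
\end{proof}

\subsection{A trilinear estimate in space-time}

From now on
\begin{equation}\label{sa}
4/9<s<1/2,\qquad 1/3<a<3s-1.
\end{equation}
For $1/2<b<1$ define $r$ by
\begin{equation}\label{r}
a=(1-b)s+br.
\end{equation}
As $b\to1/2$ we have $r\to2a-s$, and $0<2a-s<a+2s-1$ by \eqref{sa}. We may therefore fix $b=b(s,a)\in(1/2,1)$ such that
\begin{equation}\label{b}
a<3s-2b,\qquad 0<r<a+2s-2b.
\end{equation}
In particular $r<5s-2<s$. Put $\|v\|_S=\|v\|_{L^\infty_tH^s}+\|v\|_{L^2_tH^s}$.

\begin{proposition}\label{prop:split}
Let $v_1,v_2,v_3\in S\cap X^{a,1-b}$ have finitely many modes. Then $\cN_1(v_1,v_2,v_3)=F+G$ with
$$
\|F\|_{X^{a,b-1}}\lesssim\prod_{l=1}^3\|v_l\|_S,\qquad
\|G\|_{X^{r,0}}\lesssim\sum_{l=1}^3\|v_l\|_{X^{a,1-b}}\prod_{l'\ne l}\|v_{l'}\|_S.
$$
\end{proposition}

\begin{proof}
By \eqref{b} there is $\gamma<1-b$ with $a<3s+2\gamma-2$ and $r<a+2s+2\gamma-2$. Let $Q_L$ be the Fourier multiplier with symbol $\phi(16\sigma/L)$. After conjugation by $e^{it\partial_x^2}$, it is a convolution in $t$ with a kernel whose $L^1$ norm does not depend on $L$. Hence
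\begin{equation}\label{Q}
\|Q_Lv\|_S\lesssim\|v\|_S,\qquad\|v-Q_Lv\|_{L^2_tH^a}\lesssim L^{b-1}\|v\|_{X^{a,1-b}},
\end{equation}
the second bound by Plancherel's theorem. Set
$$
F_L=\cN_{1,L}(Q_Lv_1,Q_Lv_2,Q_Lv_3),\qquad G_L=\cN_{1,L}(v_1,v_2,v_3)-F_L.
$$

The three arguments of $F_L$ have $|\sigma_l|\le L/8$, while $\jb\Phi\ge L$. By \eqref{id}, $\F F_L$ is supported in $\jb\sigma\ge L/2$. Lemma \ref{lem:fixed} with $s_0=a$ and $s_1=s_2=s_3=s$ gives
$$
\|F_L\|_{X^{a,b-1}}\lesssim L^{b-1}\|F_L\|_{L^2_tH^a}\lesssim L^{\gamma+b-1}\prod_{l=1}^3\|v_l\|_S.
$$

By telescoping, $G_L$ is a sum of three terms. In the $l$-th term, the $l$-th argument is $v_l-Q_Lv_l$ and each other argument is $v_{l'}$ or $Q_Lv_{l'}$. Apply Lemma \ref{lem:fixed} with $s_0=r$, $s_l=a$ and $s_{l'}=s$ for $l'\ne l$. Placing the $l$-th argument in $L^2_t$ and the others in $L^\infty_t$, we get from \eqref{Q}
$$
\|G_L\|_{L^2_tH^r}\lesssim L^{\gamma+b-1}\sum_{l=1}^3\|v_l\|_{X^{a,1-b}}\prod_{l'\ne l}\|v_{l'}\|_S.
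$$
Since $\gamma+b-1<0$, we can take $F=\sum_LF_L$ and $G=\sum_LG_L$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $I=[-T,T]$ with $0<T\le1$. The map $u\mapsto\cN[\chi_Iu]$, defined for functions with finitely many modes, has a unique continuous extension from $C(I;H^s)\cap Y^a_T$ to $X^{0,-1/2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cut}, the norm of $u$ in $C(I;H^s)\cap Y^a_T$ controls that of $\chi_Iu$ in $S\cap X^{a,1-b}$. Proposition \ref{prop:split} and the quintilinear bound for $\cN_2$ then show that the map is Lipschitz on bounded sets. Its domain is dense, because $P_{\le n}u\to u$ in $C(I;H^s)\cap Y^a_T$.
\end{proof}

\section{Multilinear estimates II}\label{sec:II}

For $w:\R\to\R$ put $h(x,y)=xw(y)+yw(x)$ and
$$
M=h(\xi_2,\xi_4)-h(\xi_1,\xi_3)\ \text{ on }\Gamma_4,\qquad
W_d=\sum_{l=1}^d(-1)^lw(\xi_l)\ \text{ on }\Gamma_d.
$$
In this section we assume that
\begin{equation}\label{w}
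w(-x)=w(x),\qquad w(0)=0,\qquad|w(x)-w(y)|\le|x-y|.
\end{equation}
Let $N_{(1)}\ge\dots\ge N_{(d)}$ be the numbers $|\xi_l|$ in decreasing order. On $\Gamma_d$ we have $N_{(1)}\sim N_{(2)}$.

\begin{lemma}\label{lem:symbol}
We have
$$
|M|\lesssim\big(N_{(1)}N_{(3)}|\Phi|\big)^{1/2},\qquad|W_d|\lesssim N_{(3)}+|\Phi|^{1/2}\quad(d=4,6).
$$
\end{lemma}

\begin{proof}
On $\Gamma_4$ let $p=\xi_1+\xi_3=\xi_2+\xi_4$ and $\rho=\min\{|j|,|k|,|p|\}$. On the square $[-N_{(1)},N_{(1)}]^2$, the function $h$ is $2N_{(1)}$-Lipschitz in each variable. This gives $|M|\le4N_{(1)}|j|$. The symmetry of $h$ gives the same bound with $|k|$, and the identity $h(x,-x)=0$ gives it with $|p|$. Thus
$$
|M|\le4N_{(1)}\rho.
$$
Any two of the four frequencies have sum $p$ or difference $\pm j$ or $\pm k$. Taking the two smallest, we find $\rho\le2N_{(3)}$. Any two frequencies differ by at most $|j|+|k|$, so $N_{(1)}\le N_{(3)}+|j|+|k|$. Since $\rho^2\le|jk|$ and $\rho(|j|+|k|)\le2|jk|$,
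$$
N_{(1)}\rho^2\le N_{(3)}|jk|+2\rho|jk|\le5N_{(3)}|jk|.
$$
Hence $M^2\le40N_{(1)}N_{(3)}|\Phi|$.

For $W_d$, let $\xi_l,\xi_{l'}$ be two frequencies of largest modulus. If $l$ and $l'$ have opposite parity, then $|\xi_l-\xi_{l'}|\le4N_{(3)}$, and \eqref{w} gives $|W_d|\le8N_{(3)}$. If they have the same parity, then $N_{(1)}^2\le|\Phi|+4N_{(3)}^2$, and the bound $|W_d|\le6N_{(1)}$ suffices.
\end{proof}

For a multiplier $m$ on $\Gamma_d$ write
$$
\Lambda_d(m;v)=\sum_{\Gamma_d}m\,\widehat v(\xi_1)\overline{\widehat v(\xi_2)}\cdots\widehat v(\xi_{d-1})\overline{\widehat v(\xi_d)}.
$$

\begin{proposition}\label{prop:flux}
Let $1/3<a<1/2$. There is $\beta\in(0,1/2)$, depending only on $a$, such that
$$
\Big|\int_\R\Lambda_d(m;v(t))\,dt\Big|\lesssim\|v\|_{X^{a,\beta}}^d
$$
for $(d,m)=(4,\kappa M)$, $(4,W_4)$, $(6,W_6)$ and all $v\in X^{a,\beta}$ with finitely many modes.
\end{proposition}

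\begin{proof}
Write $a=1/3+2\varepsilon$ and take $\beta=1/2-\varepsilon/12$, so that $\beta>2/5$. The left-hand side is at most a constant times
\begin{equation}\label{abs}
\sum_{\Gamma_d}\int_{\sum(-1)^l\tau_l=0}|m|\prod_{l=1}^d|\F v(\tau_l,\xi_l)|.
\end{equation}
Put $B=\prod_l\jb{\xi_l}$ and $D=\sum_l\jb{\sigma_l}^\beta$. By \eqref{id} and $\jb\Phi\lesssim B^2$ we have $\jb\Phi^{1/2}\lesssim B^\varepsilon D$. Moreover,
$$
N_{(3)}\le(N_{(1)}N_{(3)})^{1/2}\lesssim(N_{(1)}N_{(2)}N_{(3)})^{1/3}\le B^{1/3}.
$$
Lemma \ref{lem:symbol} therefore gives
$$
|\kappa M|+|W_4|\lesssim B^{1/3+\varepsilon}D,\qquad|W_6|\lesssim B^{1/3+\varepsilon}+B^\varepsilon D.
$$

Define $f,g$ by $\F f=\jb\xi^{1/3+\varepsilon}|\F v|$ and $\F g=\jb\sigma^\beta\F f$. By Lemma \ref{lem:L6} and \eqref{sobolev},
$$
\|g\|_{L^2_{t,x}}+\|f\|_{L^6_{t,x}}+\|f\|_{L^{10}_tL^2_x}\lesssim\|v\|_{X^{a,\beta}}.
$$
We insert the multiplier bounds in \eqref{abs}, undo the Fourier transform and use H\"older's inequality. For $d=4$ the result is $O(\|g\|_{L^2_{t,x}}\|f\|_{L^6_{t,x}}^3)$. For $d=6$ it is at most a constant times
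$$
\|f\|_{L^6_{t,x}}^6+\|J^{-1/3}g\|_{L^2_tL^6_x}\|J^{-1/3}f\|_{L^{10}_tL^6_x}^5,\qquad J=(1-\partial_x^2)^{1/2}.
$$
The embedding $H^{1/3}(\T)\hookrightarrow L^6(\T)$ completes the proof.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Throughout this section $u=P_{\le n}u$ solves the ordinary differential equation
\begin{equation}\label{gal}
i\partial_tu+\partial_x^2u=P_{\le n}\cN[u],\qquad u(0)=P_{\le n}u_0.
\end{equation}
No constant will depend on $n$. For any real weight $w$ let $E_w(t)=\sum_\xi w(\xi)|\widehat u(t,\xi)|^2$. Then $E_w'=2\im\sum_\xi w\,\overline{\widehat u}\,\widehat{\cN[u]}$. The last term of $\cN_2$ contributes nothing, so
\begin{equation}\label{energy}
\begin{split}
E_w'&=\im\Big(2\Lambda_4(\kappa\xi_2w(\xi_4);u)+2\|u\|_{L^2}^2\Lambda_4(w(\xi_4);u)-\Lambda_6(w(\xi_6);u)\Big)\\
&=\im\Big(\tfrac12\Lambda_4(\kappa M;u)+\tfrac12\|u\|_{L^2}^2\Lambda_4(W_4;u)-\tfrac16\Lambda_6(W_6;u)\Big).
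\end{split}
\end{equation}
The second line is obtained by symmetrization. The product of Fourier coefficients in $\Lambda_d$ is unchanged by permutations of the odd indices or of the even indices. It is conjugated when the two groups are exchanged. The factor $\kappa$ is invariant under all these operations.

For $w=1$ the multipliers $M,W_4,W_6$ vanish. Hence $\|u(t)\|_{L^2}$ is constant and $u$ exists for all time.

\subsection{$Y^a_T$ estimate}

For $0<T\le1$ and $I=[-T,T]$, we extend $u|_I$ to $\R$ by
\begin{equation}\label{ext}
U(t)=u(t)\quad(t\in I),\qquad U(t)=e^{T-|t|}e^{i(t\mp T)\partial_x^2}u(\pm T)\quad(\pm t>T).
\end{equation}

\begin{theorem}\label{thm:Y}
Let $s,a,b$ be as in \eqref{sa}--\eqref{b}, and let $A\ge1$. If $\sup_{t\in I}\|u(t)\|_{H^s}\le A$, then
$$
\|U\|_{X^{a,b}}\le C(s,a,A).
$$
\end{theorem}

\begin{proof}
The norm is finite, since $U$ has finitely many modes and each lies in $H^1(\R)$. Let $v=\chi_IU$. Then $\|v\|_S\le\|U\|_S\lesssim A$, and $\|v\|_{X^{a,1-b}}\lesssim\|U\|_{X^{a,b}}$ by Lemma \ref{lem:cut}. On $\R\times\T$,
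$$
(i\partial_t+\partial_x^2)U=P_{\le n}\cN_1[v]+P_{\le n}\cN_2[v]-i\operatorname{sgn}(t)(U-v).
$$
We split the first term by Proposition \ref{prop:split}. The other two are $O(A^5)$ in $L^2_tH^r$, by \eqref{N2} and $r<5s-2$. Thus $(i\partial_t+\partial_x^2)U=F+G$ with
$$
\|F\|_{X^{a,b-1}}\lesssim A^3,\qquad\|G\|_{X^{r,0}}\lesssim A^5+A^2\|U\|_{X^{a,b}}.
$$

Let $\lambda\ge2$. Where $\jb\sigma\le\lambda\jb\xi^{s-r}$, relation \eqref{r} gives $\jb\xi^a\jb\sigma^b\le\lambda^b\jb\xi^s$. Elsewhere it gives $\jb\xi^a\jb\sigma^{b-1}\le\lambda^{b-1}\jb\xi^r$, and there
$$
\jb\sigma|\F U|\lesssim|\sigma\F U|\le|\F F|+|\F G|.
$$
Consequently
\begin{align*}
\|U\|_{X^{a,b}}&\lesssim\lambda^b\|U\|_{X^{s,0}}+\|F\|_{X^{a,b-1}}+\lambda^{b-1}\|G\|_{X^{r,0}}\\
&\lesssim\lambda^bA+A^5+\lambda^{b-1}A^2\|U\|_{X^{a,b}}.
\end{align*}
Since $b<1$, the last term is absorbed on the left once $\lambda=\lambda(s,a,A)$ is large.
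\end{proof}

\subsection{$L^\infty_TH^s_x$ and high frequency estimates}

\begin{theorem}\label{thm:H}
Let $4/9<s<1/2$, $R\ge1$ and $\|u_0\|_{H^s}\le R$. There are $T\in(0,1]$ and $C>0$, depending only on $s$ and $R$, such that the solution of \eqref{gal} satisfies $\sup_{|t|\le T}\|u(t)\|_{H^s}\le2R$ and \eqref{tail}.
\end{theorem}

\begin{proof}
Let $a$ be the midpoint of $(1/3,3s-1)$. Take $\beta$ from Proposition \ref{prop:flux} and $\theta$ from Lemma \ref{lem:cut}. Suppose that $0<T'\le1$ and
\begin{equation}\label{boot}
\sup_{|t|\le T'}\|u(t)\|_{H^s}\le2R.
\end{equation}
We claim that, for every real even Lipschitz function $w$,
\begin{equation}\label{lip}
|E_w(t)-E_w(0)|\le C_0|t|^\theta\|w'\|_{L^\infty},\qquad|t|\le T',
\end{equation}
with $C_0=C_0(s,R)$. By homogeneity and conservation of the $L^2$ norm, we may assume \eqref{w}. Let $I_t$ be the interval between $0$ and $t$. Lemma \ref{lem:cut} and Theorem \ref{thm:Y}, applied on $[-T',T']$, give
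$$
\|\chi_{I_t}u\|_{X^{a,\beta}}\le C(s,R)|t|^\theta.
$$
Now integrate \eqref{energy} over $I_t$ and apply Proposition \ref{prop:flux} to $v=\chi_{I_t}u$. This proves \eqref{lip}.

Choose $T\in(0,1]$ with $C_0T^\theta\le R^2$, and let $T'\in(0,T]$ be the largest time for which \eqref{boot} holds. The weight $w(\xi)=\jb\xi^{2s}$ has $|w'|\le1$, so \eqref{lip} gives $\|u(t)\|_{H^s}^2\le2R^2$ for $|t|\le T'$. By continuity, $T'=T$.

For $N\ge1$ take $w(\xi)=\jb\xi^{2s}(1-\phi(2\xi/N))$. This weight vanishes for $|\xi|\le N/2$, equals $\jb\xi^{2s}$ for $|\xi|\ge N$, and satisfies $|w'|\lesssim N^{2s-1}$. By \eqref{lip},
$$
\|P_{\ge N}u(t)\|_{H^s}^2\le E_w(t)\le\|P_{\ge N/2}u_0\|_{H^s}^2+C(s,R)N^{2s-1},\qquad|t|\le T,
$$
which gives \eqref{tail}. For $0<N<1$, \eqref{tail} follows from \eqref{boot} provided $C\ge2R$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Take $T$ from Theorem \ref{thm:H} and put $I=[-T,T]$. Let $u_n$ be the solution of \eqref{gal} and $U_n$ its extension \eqref{ext}. By Theorems \ref{thm:H} and \ref{thm:Y}, for every $a\in(1/3,3s-1)$ the sequence $U_n$ is bounded in $X^{a,b}$, where $b=b(s,a)>1/2$.

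In particular, for each $\xi$ the functions $e^{it\xi^2}\widehat{U_n}(t,\xi)$ are bounded in $H^b(\R)$. They are therefore uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal argument, we can pass to a subsequence along which every Fourier coefficient of $u_n$ converges uniformly on $I$. The right-hand side of \eqref{tail} does not depend on $n$ and tends to $0$ as $N\to\infty$. Hence $u_n$ converges in $C(I;H^s)$. The limit $u$ satisfies $u(0)=u_0$, $\sup_I\|u(t)\|_{H^s}\le2R$ and \eqref{tail}.

Fix any $a\in(1/3,3s-1)$. By \eqref{ext}, $U_n$ is a Cauchy sequence in $X^{a,0}$. As it is bounded in $X^{a,b}$, it is also Cauchy in $X^{a,b'}$ for $1/2<b'<b$, and so in $Y^a$. Thus $u\in Y^a_T$ and $u_n\to u$ in $C(I;H^s)\cap Y^a_T$. Membership in $Y^a_T$ for $a\le1/3$ follows by inclusion.

Finally, $P_{\le n}u\to u$ in the same space. By Corollary \ref{cor:ext}, $\cN[\chi_Iu_n]$ and $\cN[\chi_IP_{\le n}u]$ have a common limit in $X^{0,-1/2}$, and $P_{\le n}\cN[\chi_Iu_n]$ has this limit too. Letting $n\to\infty$ in \eqref{gal} shows that the limit equals $i\partial_tu+\partial_x^2u$ on $(-T,T)\times\T$. Therefore $u$ is a weak solution of \eqref{dnls}--\eqref{data}. \qed

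\end{document}
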